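\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bW}{\mathbf W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bh}{\mathbf h}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\e}{\varepsilon}
\newcommand{\ve}{\vec\varepsilon}
\newcommand{\fe}{\mathfrak e}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pun}{\partial_1}

\begin{document}

\title[Classification of multi-solitons by contraction]
{Classification of multi-solitons by contraction for the 5D energy-critical wave equation}
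\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a sum of $K$ traveling ground states of the equation
\[
\partial_t^2u-\Delta u-|u|^{\frac43}u=0,\quad x\in\R^5,
\]
with distinct collinear velocities. Martel and Merle recently proved that the solutions which approach this sum in the energy norm at a rate $t^{-\frac12-\delta}$, for some $\delta>0$, form a $K$-parameter family.

We give a short proof of their result, in which existence and classification follow from the same contraction. The proof takes place in the energy space and uses the plain sum of modulated solitons as its only approximate solution. The main point is a modulation identity showing that, up to a time derivative and a small error, the velocity of the parameters is an almost conserved momentum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This article concerns the large time behavior of solutions of the energy-critical wave equation
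\begin{equation}\label{wave}
\partial_t^2u-\Delta u-f(u)=0,\quad f(u)=|u|^{\frac43}u,\quad x\in\R^5.
\end{equation}
Set $\cE=\dot H^1(\R^5)\times L^2(\R^5)$. A solution on an interval $I$ is understood in the usual class
\[
\vec u=(u,\partial_tu)\in C(I;\cE),\quad u\in L^{7/3}_{\rm loc}(I;L^{14/3}),
\]
where the Cauchy problem is locally well-posed (see \cite{KM} and its references). We identify two solutions which agree for large $t$, since they have the same maximal extension.

The ground state
\[
W(x)=\Bigl(1+\frac{|x|^2}{15}\Bigr)^{-\frac32}
\]
solves $\Delta W+f(W)=0$. For $|\ell|<1$ and a function $g$ of $x=(x_1,\overline x)\in\R\times\R^4$, we write $g_\ell(x)=g((1-\ell^2)^{-1/2}x_1,\overline x)$. By Lorentz invariance, $W_\ell(x-\ell te_1)$ solves \eqref{wave}.

Throughout the article we fix $K\geq2$, speeds $-1<\ell_1<\dots<\ell_K<1$, and parameters $\lambda_k^\infty>0$, $y_k^\infty\in\R^5$, $\iota_k=\pm1$. We set
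\[
W_k^\infty(t,x)=\frac{\iota_k}{(\lambda_k^\infty)^{\frac32}}W_{\ell_k}\Bigl(\frac{x-\ell_kte_1-y_k^\infty}{\lambda_k^\infty}\Bigr).
\]
A solution behaving like $\sum_kW_k^\infty$ as $t\to+\infty$ was first constructed by Martel and Merle in \cite{MM1}. Its asymptotics were refined in \cite{MM2}, and general velocities were treated in \cite{MM3}. The next two statements are Theorems 2 and 3 of \cite{MM4}, with the addition of the Lipschitz bound \eqref{eq:lipA}.

\begin{theorem}[Multi-existence]\label{th:1}
There is a family $\{S_\bA\}_{\bA\in\R^K}$ of pairwise distinct solutions of \eqref{wave}, each defined for large $t$, such that
\begin{equation}\label{eq:rate}
\Bigl\|\nabla_{t,x}\Bigl(S_\bA-\sum_kW_k^\infty\Bigr)(t)\Bigr\|_{L^2}\lesssim t^{-1}.
\end{equation}
Moreover, there is $c>0$ such that, uniformly for $\bA,\tilde\bA$ in any bounded set and $t$ large,
\begin{equation}\label{eq:lipA}
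\|\vec S_\bA(t)-\vec S_{\tilde\bA}(t)\|_\cE\lesssim e^{-ct}|\bA-\tilde\bA|.
\end{equation}
\end{theorem}

\begin{theorem}[Classification]\label{th:2}
Let $u$ be a solution of \eqref{wave} defined for large $t$. If, for some $\delta>0$,
\begin{equation}\label{eq:hy}
\Bigl\|\nabla_{t,x}\Bigl(u-\sum_kW_k^\infty\Bigr)(t)\Bigr\|_{L^2}\lesssim t^{-\frac12-\delta},
\end{equation}
then $u=S_\bA$ for some $\bA\in\R^K$.
\end{theorem}

We call \emph{multi-soliton} a solution satisfying \eqref{eq:hy} for some $\delta>0$. Such classifications go back to Martel \cite{Ma} and Combet \cite{Co} for generalized KdV equations, and to Duyckaerts and Merle \cite{DM} for one soliton of \eqref{wave}. For the Klein--Gordon equation, see Chen and Jendrej \cite{CJ2}.

Our purpose is to simplify the proof of Theorems \ref{th:1} and \ref{th:2}. Besides the Cauchy theory, we use only the Strichartz estimate \eqref{eq:St} and the classical description of the spectrum of $-\Delta-f'(W)$. In particular, the existence of a multi-soliton is not assumed.

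\begin{remark}[The difficulty]
Write a multi-soliton as a sum of solitons with scaling and translation parameters $\Gamma(t)$, plus a remainder $\ve$. Both $\dot\Gamma$ and $\ve$ turn out to be $O(t^{-2})$. Let $\Gamma^\sharp,\ve^{\,\sharp}$ be the differences of these quantities for two multi-solitons. Leaving aside the exponential directions, the energy estimate and the modulation equations give, in the sense of weighted sup norms,
\[
\|\ve^{\,\sharp}\|_\cE\leq Ct^{-1}|\Gamma^\sharp|,\qquad|\dot\Gamma^\sharp|\leq C\|\ve^{\,\sharp}\|_\cE .
\]
The constants are not small, so this allows $\Gamma^\sharp$ to decay like a power of $t$.

The proof in \cite{MM4} improves the first inequality. It uses the refined approximate solution of \cite{MM2}, higher regularity of multi-solitons, a second order expansion in the parameters, and four corrections to the energy whose critical terms cancel. The exponential directions are then treated one at a time, following \cite{Co}.

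We keep the first inequality and improve the second. Up to a time derivative and a small multiple of $\|\ve\|_\cE$, the velocity $\dot\Gamma$ is given by the symplectic products $p$ of $\ve$ with the kernel of the linearized flow. The derivative $\dot p$ consists of interaction terms and quadratic terms, so that $p^\sharp$ is negligible. This provides the small constant needed for a contraction.
\end{remark}

\begin{remark}[Origin of the tools]
The energy functional of Section \ref{S:3} comes from \cite{MM1}. Its use with the weight $t^{1+\delta}$ to improve \eqref{eq:hy} follows \cite{MM2,MM4}. The coercivity Lemma \ref{le:co1} is \cite[Lemma 2.2]{MM1}, which builds on \cite{CMu,DM}; we include a proof.

The scheme of a preliminary classification followed by a contraction in weighted spaces was introduced for kinks by Jendrej, Kowalczyk and Lawrie \cite{JKL}; see also \cite{JL2}. Corrected modulation parameters appear in Rapha\"el and Szeftel \cite{RS}. The correction by a truncated slowly decaying mode is used by Jendrej and Lawrie \cite{JL1} and, for \eqref{wave}, by Jendrej, Zhang and Zhao \cite{JZZ}. Our linear theory is of Lyapunov--Perron type and is close in spirit to \cite{CJ1}. What we add is the observation that such a correction, applied to differences, removes the need for any expansion of the multi-soliton.
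\end{remark}

\begin{remark}
The hypotheses are those of \cite{MM4}: we do not remove the rate in \eqref{eq:hy} or the collinearity of the speeds. Our labels $\bA$ differ from the ones chosen there. Remark \ref{rk:lab} explains how to obtain Theorem \ref{th:2} with the original labels.
\end{remark}

\subsection{Organisation of the article}
Section \ref{S:2} contains the algebra of the linearized flow, the interaction estimates and the coercivity of the energy. In Section \ref{S:3}, we prove an energy estimate covering both the nonlinear equation and its linearization, and we solve the linear problem. The contraction is carried out in Section \ref{S:4}. In Section \ref{S:5}, we show that every multi-soliton is one of its fixed points, and we label these by $\R^K$.

\section{Preliminaries}\label{S:2}

\subsection{Notation}
Pairs are written $\vec g=(g,h)$, $\vec\phi=(\phi,\psi)$, $\ve=(\e,\eta)$ and $\vec F=(F_1,F_2)$. We write $\|\cdot\|$ for the norm of $\cE$ and $\overline\nabla$ for the gradient in $\overline x$. The symplectic form is
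\[
\omega(\vec g,\vec\phi)=\int(h\phi-g\psi),\qquad|\omega(\vec g,\vec\phi)|\lesssim\|\vec g\|\,\|\vec\phi\|_{L^2\times L^{10/7}},
\]
where we used $\dot H^1\subset L^{10/3}$. The time $t$ is always large, and $o(1)$ refers to $t\to+\infty$.

By the Strichartz estimates \cite{GV}, if $\partial_t\vec g=(h,\Delta g)+\vec F$ on $J=[t,t']$, then
\begin{equation}\label{eq:St}
\|g\|_{L^{7/3}(J;L^{14/3})}\lesssim\|\vec g(t)\|+\|\vec F\|_{L^1(J;\cE)}.
\end{equation}
Set $\St(t)=L^{7/3}([t,t+1];L^{14/3})$. On a time interval $I$, which will be clear from the context, we use the weighted norms
\begin{gather*}
|b|_s=\sup_{t\in I}t^s|b(t)|,\qquad|\vec g|_s=\sup_{t\in I}t^s\|\vec g(t)\|,\qquad
\|v\|_X=\sup_{t\in I}t^2\bigl(\|v(t)\|_{\dot H^1}+\|v\|_{\St(t)}\bigr),\\
[\vec F]_s=\sup_{t\in I}t^s\bigl(\|F_1(t)\|_{\dot H^1}+\|F_2\|_{L^1(I\cap[t,t+1];L^2)}\bigr),
\end{gather*}
where $b$ takes values in a Euclidean space. The norm $X$ is used on half-lines only.

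\subsection{Notation for sums of solitons}
Let $\Gamma=(\lambda_k,y_k)_k\in\R^{6K}$ vary in a small fixed ball centered at $\Gamma^\infty=(\lambda_k^\infty,y_k^\infty)_k$. Its coordinates are $\Gamma_{k,0}=\lambda_k$ and $\Gamma_{k,j}=y_{k,j}$ for $1\leq j\leq5$. With $z_k=x-\ell_kte_1-y_k$, define the following functions of $(t,\Gamma,x)$:
\begin{gather*}
W_k=\iota_k\lambda_k^{-\frac32}W_{\ell_k}(z_k/\lambda_k),\quad
\vec W_k=(W_k,-\ell_k\pun W_k),\quad\bW=\sum_kW_k,\quad\vec\bW=\sum_k\vec W_k,\\
\vec Z_{k,j}=\partial_{\Gamma_{k,j}}\vec W_k=(Z_{k,j},-\ell_k\pun Z_{k,j}),\quad V_k=f'(W_k),\quad V=f'(\bW),\\
R=f(\bW)-\sum_kf(W_k),\qquad N(\Gamma,v)=f(\bW+v)-f(\bW)-Vv.
\end{gather*}
For $m\in\R^{6K}$, we write $m\cdot\vec Z=\sum_{k,j}m_{k,j}\vec Z_{k,j}$.

Let $P_{k,j}$ be the value of $V_kZ_{k,j}$ at $\Gamma=\Gamma^\infty$. We will impose the orthogonality conditions
\begin{equation}\label{eq:or}
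\int gP_{k,j}=0\quad\text{for all }k,j.
\end{equation}
They do not involve $\Gamma$, so they pass to differences. The function $Z_{k,0}$ is even in each coordinate of $z_k$, and for $j\geq1$ the function $Z_{k,j}$ is odd in $z_{k,j}$ and even in the others. Hence, as $t\to+\infty$ and $\Gamma\to\Gamma^\infty$,
\begin{equation}\label{eq:gram}
\text{the matrix }\Bigl(\int Z_{l,i}P_{k,j}\Bigr)\text{ tends to a positive diagonal matrix.}
\end{equation}

A \emph{test pair for the $k$th soliton} is a smooth function $\vec\phi$ of $(\lambda_k,z_k)$ such that, for all $n$ and $\alpha$,
\[
|\partial_{\lambda_k}^n\partial_{z_k}^\alpha\phi|\lesssim\langle z_k\rangle^{-3-|\alpha|},\qquad
|\partial_{\lambda_k}^n\partial_{z_k}^\alpha\psi|\lesssim\langle z_k\rangle^{-4-|\alpha|}.
\]
Such a pair and its derivatives in $\Gamma$ are bounded in $\cE$ and in $L^2\times L^{10/7}$. The $\vec Z_{k,j}$ are test pairs.

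\subsection{Linearization around one soliton}
The following facts are classical; see \cite[Appendix D]{Rey} and \cite{DM}. The form $\int(|\nabla g|^2-f'(W)g^2)$ on $\dot H^1$ has Morse index one. Its kernel is spanned by $\frac32W+x\cdot\nabla W$ and the $\partial_jW$. There are $\nu>0$ and a smooth positive radial function $Y$ such that $(\Delta+f'(W))Y=\nu^2Y$ and $|\partial^\alpha Y|\lesssim e^{-\nu|x|}$ for all $\alpha$.

Set $\gamma_k=(1-\ell_k^2)^{-1/2}$ and $\mu_k=\nu/(\gamma_k\lambda_k)$. In the frame moving with the $k$th soliton, the generator of the linearized flow is
\[
\cA_k\vec g=\bigl(h+\ell_k\pun g,\ \Delta g+V_kg+\ell_k\pun h\bigr).
\]
It is skew-symmetric for $\omega$. Define
\begin{align*}
\vec Y_k^\pm&=(Y_k^\pm,\mp\mu_kY_k^\pm-\ell_k\pun Y_k^\pm),&Y_k^\pm&=e^{\pm\nu\ell_k\gamma_kz_{k,1}/\lambda_k}\,Y_{\ell_k}(z_k/\lambda_k),\\
\vec G_{k,j}&=(G_{k,j},Z_{k,j}-\ell_k\pun G_{k,j}),&G_{k,j}&=-\ell_k\gamma_k^2z_{k,1}Z_{k,j}.
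\end{align*}
The $\vec Y_k^\pm$ decay exponentially, since $|\ell_k|<1$, and are test pairs. The $\vec G_{k,j}$ satisfy the bounds of a test pair with the loss of one power of $\langle z_k\rangle$.

\begin{lemma}\label{le:alg}
For all $k,i,j$,
\begin{gather*}
\cA_k\vec Z_{k,j}=0,\qquad\cA_k\vec G_{k,j}=\vec Z_{k,j},\qquad\cA_k\vec Y_k^\pm=\mp\mu_k\vec Y_k^\pm,\\
\omega(\vec Z_{k,i},\vec Z_{k,j})=\omega(\vec Z_{k,i},\vec Y_k^\pm)=0,\qquad\omega(\vec Y_k^+,\vec Y_k^-)\neq0,\\
\omega(\vec Z_{k,j},\vec G_{k,j})=-\gamma_k^2\|Z_{k,j}\|_{L^2}^2.
\end{gather*}
\end{lemma}
\begin{proof}
We omit the index $k$, and we set $\mathcal D=\Delta-\ell^2\pun^2+V_k$. For any $\phi$ and $\zeta$,
\[
\cA(\phi,\zeta-\ell\pun\phi)=(\zeta,\mathcal D\phi+\ell\pun\zeta).
\]
Differentiating the equation of $W_k$ in $\Gamma$ gives $\mathcal DZ_j=0$, whence $\mathcal DG_j=-2\ell\pun Z_j$. The equation of $Y$ gives $\mathcal DY^\pm=\mu^2Y^\pm\pm2\mu\ell\pun Y^\pm$. The first line follows.

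As $\vec Z_j$ and $\vec Y^\pm$ are images under $\cA$ of multiples of $\vec G_j$ and $\vec Y^\pm$, skew-symmetry shows that they are $\omega$-orthogonal to $\vec Z_i$. Finally, $\omega(\vec Y^+,\vec Y^-)=-2\mu\gamma^2\int Y^+Y^-<0$, and
\[
\omega(\vec Z_j,\vec G_j)=-\int Z_j^2+2\ell^2\gamma^2\int z_1Z_j\pun Z_j=-(1+\ell^2\gamma^2)\int Z_j^2=-\gamma^2\int Z_j^2.\qedhere
\]
\end{proof}

The \emph{exponential components} of $\vec g$, at given $(t,\Gamma)$, are $a_k^\pm=\omega(\vec g,\vec Y_k^\pm)$. We set $a^\pm=(a_k^\pm)_k\in\R^K$ and $a=(a^+,a^-)$.

\begin{lemma}\label{le:co1}
Let $\Gamma=\Gamma^\infty$ and $Q_k(\vec g)=\int(h^2+|\nabla g|^2+2\ell_kh\pun g-V_kg^2)$. There are $c,C>0$ such that, for all $\vec g\in\cE$,
\[
Q_k(\vec g)\geq c\|\vec g\|^2-C\Bigl((a_k^+)^2+(a_k^-)^2+\sum_j\Bigl(\int gP_{k,j}\Bigr)^2\Bigr).
\]
\end{lemma}
\begin{proof}
Complete the square $(h+\ell_k\pun g)^2$ and change variables. This shows that $Q_k$ has Morse index one and that its kernel is spanned by the $\vec Z_{k,j}$.

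The polar form of $Q_k$ is $\omega(\vec g,\cA_k\vec\phi)$. By Lemma \ref{le:alg}, $Q_k$ has signature $(1,1)$ on the span of $\vec Y_k^\pm$, and the $Q_k$-orthogonal complement of this plane is $\{a_k^\pm=0\}$. Therefore $Q_k\geq0$ on this complement, with equality only on the kernel. It follows that $Q_k$ is positive definite on the subspace where $a_k^\pm$ and all the $\int gP_{k,j}$ vanish. It is coercive there, because $\int V_kg^2$ is weakly continuous and the rest of $Q_k$ is equivalent to $\|\vec g\|^2$. This subspace has finite codimension, and the inequality follows.
\end{proof}

\subsection{Interaction and nonlinear terms}
Set $\rho_k=\langle x-\ell_kte_1\rangle^{-1}$ and $\rho=\sum_k\rho_k$.

\begin{lemma}\label{le:int}
Let $\vec\phi$ be a test pair for the $k$th soliton and let $l\neq k$. Then
\begin{gather}
\|R\|_{L^2\cap L^{10/7}}+\|\partial_\Gamma R\|_{L^2\cap L^{10/7}}\lesssim t^{-3},\label{eq:R}\\
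\|(V-V_k)\phi\|_{L^{10/7}}\lesssim t^{-3},\qquad\|\partial_\Gamma((V-V_k)\phi)\|_{L^{10/7}}\lesssim t^{-1},\label{eq:V}\\
|\omega(\vec Z_{l,j},\vec\phi)|+|\partial_\Gamma\,\omega(\vec Z_{l,j},\vec\phi)|\lesssim t^{-2}.\label{eq:ZZ}
\end{gather}
Let the norms $(\|\cdot\|_*,\|\cdot\|_{**})$ be those of $(L^{10/3},L^{10/7})$, or those of $(\St(t),L^1([t,t+1];L^2))$. If $\|v\|_*,\|\tilde v\|_*\leq1$, then
\begin{equation}\label{eq:N}
\|N(\Gamma,v)-N(\tilde\Gamma,\tilde v)\|_{**}\lesssim(\|v\|_*+\|\tilde v\|_*)\|v-\tilde v\|_*+\|\tilde v\|_*^{\frac43}|\Gamma-\tilde\Gamma|,
\end{equation}
where in the second case $|\Gamma-\tilde\Gamma|$ stands for the supremum over $[t,t+1]$. In particular, $\|N(\Gamma,v)\|_{**}\lesssim\|v\|_*^2$.
\end{lemma}
\begin{proof}
The speeds being distinct, at each point all the $\rho_l$ except the largest are $O(t^{-1})$. In particular, $\rho_k\rho_l\lesssim t^{-1}\rho$. Since $f''$ is $\frac13$-H\"older continuous,
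\[
|R|\lesssim t^{-3}\rho^4,\qquad|V-V_k|\rho_k^3\lesssim\sum_{l\neq k}\rho\rho_l^3\rho_k^3\lesssim t^{-3}\rho^4,\qquad
|\partial_\Gamma(V-V_k)|\rho_k^3\lesssim\sum_{l\neq k}\rho^3\rho_l\rho_k^3\lesssim t^{-1}\rho^6.
\]
Now $\partial_{\Gamma_{k,j}}R=(V-V_k)Z_{k,j}$, and $\rho^4$ is bounded in $L^2\cap L^{10/7}$. This gives \eqref{eq:R} and \eqref{eq:V}. Estimate \eqref{eq:ZZ} follows from
\[
\int\rho_k^4\rho_l^3\leq\int|x|^{-4}|x-(\ell_l-\ell_k)te_1|^{-3}\,dx=Ct^{-2}.
\]
Finally, $|\partial_vN|\lesssim\rho|v|+|v|^{4/3}$ and $|\partial_\Gamma N|\lesssim\rho^3|v|^{4/3}$. Since $\|\rho^3\|_*\lesssim1$, H\"older's inequality yields \eqref{eq:N}.
\end{proof}

\subsection{A cut-off function and the coercivity of the energy}
Let $0<\delta\leq\frac12$ and $\overline\ell=\max_k|\ell_k|$. Choose $\sigma>0$ with
\begin{equation}\label{eq:sig}
(1+\sigma)\Bigl(1+\frac{\sigma}{1-\overline\ell}\Bigr)\leq1+\frac\delta2.
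\end{equation}
Fix a smooth nondecreasing function $\chi_0:\R\to[\ell_1,\ell_K]$, equal to $\ell_k$ in a neighborhood of each $\ell_k$, and such that $\chi_0'\leq1+\sigma$ and $|\chi_0(s)-s|\leq\sigma$ on $[\ell_1,\ell_K]$. Set
\begin{gather*}
\chi(t,x)=\chi_0(x_1/t),\qquad\Omega=\{x:x_1/t\in\operatorname{supp}\chi_0'\},\\
\fe(\vec g)=h^2+|\nabla g|^2+2\chi h\pun g\geq(1-\overline\ell)(h^2+|\nabla g|^2).
\end{gather*}
Note that $\rho\lesssim t^{-1}$ on $\Omega$, and that
\begin{equation}\label{eq:chi}
\|(\chi-\ell_k)\rho_k^4\|_{L^2\cap L^{10/3}}\lesssim t^{-\frac32}.
\end{equation}

\begin{lemma}\label{le:co}
There are $c,C>0$ such that, if $|\Gamma-\Gamma^\infty|\leq t^{-1/2}$ and $\vec g\in\cE$ satisfies \eqref{eq:or}, then
\[
\int(\fe(\vec g)-Vg^2)+C|a|^2\geq\int_\Omega\fe(\vec g)+c\int_{\R^5\setminus\Omega}\fe(\vec g)-o(1)\|\vec g\|^2.
\]
\end{lemma}
\begin{proof}
Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. Set
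\[
\vartheta_k=\vartheta\Bigl(\frac{4\log|x-\ell_kte_1|}{\log t}\Bigr),\qquad\Theta=\sum_k\vartheta_k^2.
\]
The $\vartheta_k$ have disjoint supports which do not meet $\Omega$, and $\chi=\ell_k$ on the support of $\vartheta_k$. By Hardy's inequality, $\|g\nabla\vartheta_k\|_{L^2}\lesssim\|\vec g\|/\log t$.

Apply Lemma \ref{le:co1} to $\vartheta_k\vec g$. As $\vartheta_k=1$ for $|x-\ell_kte_1|\leq t^{1/4}$, the linear forms in that lemma differ from $a_k^\pm$ and $0$ by $o(1)\|\vec g\|$. Moreover, $V-\sum_k\vartheta_k^2f'(W_k^\infty)\to0$ in $L^{5/2}$. Summing over $k$, we obtain, for some $c\in(0,1)$,
\[
\int(\Theta\,\fe(\vec g)-Vg^2)+C|a|^2\geq c\int\Theta\,\fe(\vec g)-o(1)\|\vec g\|^2.
\]
It remains to add $\int(1-\Theta)\fe(\vec g)$ to both sides.
\end{proof}

\section{Energy estimates around a sum of solitons}\label{S:3}

\subsection{The modulated system}
Let $\Gamma$ be a $C^1$ function on an interval $I$, with $|\Gamma-\Gamma^\infty|\leq t^{-1/2}$. From now on, all the functions of Section \ref{S:2} are evaluated at $\Gamma(t)$. For $\kappa\in\{0,1\}$, we study the system
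\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\partial_t\ve=\bigl(\eta,\ \Delta\e+V\e+\kappa N(\Gamma,\e)\bigr)-m\cdot\vec Z+\vec F,\\
&\ve(t)\text{ satisfies \eqref{eq:or} for all }t\in I.
\end{aligned}\right.
\end{equation}
The source satisfies $F_1\in C(I;\dot H^1)$ and $F_2\in L^1_{\rm loc}(I;L^2)$. The unknowns are $m\in C(I;\R^{6K})$ and $\ve\in C(I;\cE)$, with $\e\in L^{7/3}_{\rm loc}(I;L^{14/3})$.

Since each $W_k$ solves \eqref{wave} when $\Gamma$ is constant, $\vec u=\vec\bW+\ve$ solves \eqref{wave} if and only if the first line of \eqref{eq:sys} holds with
\begin{equation}\label{eq:NL}
\kappa=1,\qquad m=\dot\Gamma,\qquad\vec F=(0,R).
\end{equation}

\subsection{Equations of the finite-dimensional directions}
Differentiating \eqref{eq:or} with the help of $\partial_tP_{k,j}=-\ell_k\pun P_{k,j}$, we find
\begin{equation}\label{eq:m}
\sum_{l,i}m_{l,i}\int Z_{l,i}P_{k,j}=\int(\eta+\ell_k\pun\e+F_1)P_{k,j}.
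\end{equation}
By \eqref{eq:gram}, this determines $m$, and
\begin{equation}\label{eq:mb}
|m|\lesssim\|\ve\|+\|F_1\|_{\dot H^1}.
\end{equation}

Let $\vec\phi$ be a test pair for the $k$th soliton, so that $\frac d{dt}\vec\phi=-\ell_k\pun\vec\phi+\dot\Gamma\cdot\partial_\Gamma\vec\phi$. From \eqref{eq:sys} and an integration by parts, we obtain the identity
\begin{equation}\label{eq:wr}
\frac d{dt}\omega(\ve,\vec\phi)=-\omega(\ve,\cA_k\vec\phi)-\sum_im_{k,i}\,\omega(\vec Z_{k,i},\vec\phi)+r[\vec\phi],
\end{equation}
where
\begin{equation}\label{eq:r}
r[\vec\phi]=\omega(\ve,\dot\Gamma\cdot\partial_\Gamma\vec\phi)+\int\bigl((V-V_k)\e+\kappa N\bigr)\phi+\omega(\vec F,\vec\phi)-\sum_{l\neq k}\sum_im_{l,i}\,\omega(\vec Z_{l,i},\vec\phi).
\end{equation}
By Lemma \ref{le:alg}, the exponential components of $\ve$ and the \emph{momenta} $p_{k,j}=\omega(\ve,\vec Z_{k,j})$ therefore satisfy
\begin{equation}\label{eq:ap}
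\dot a_k^\pm=\pm\mu_ka_k^\pm+r[\vec Y_k^\pm],\qquad\dot p_{k,j}=r[\vec Z_{k,j}].
\end{equation}

We also note the following consequence of \eqref{eq:gram} and Lemma \ref{le:alg}. On the $8K$ vectors $\vec Z_{k,j},\vec Y_k^\pm$, the matrix of the $8K$ linear forms $\int gP_{k,j}$, $a_k^\pm$ converges to an invertible block triangular matrix. Thus there is $C_*$ such that, at each large time $t$, there is a linear map $\zeta\in\R^K\mapsto\vec g_{t,\zeta}\in\cE$ with
\begin{equation}\label{eq:fin}
\vec g_{t,\zeta}\text{ satisfying \eqref{eq:or}},\qquad a^+=0,\qquad a^-=\zeta,\qquad\|\vec g_{t,\zeta}\|\leq C_*|\zeta|.
\end{equation}

\subsection{The energy estimate}

\begin{proposition}\label{pr:en}
Let $0<\delta\leq\frac12$. There are $T_\delta,C_\delta$ with the following property. Let $T\geq T_\delta$, and let $(\ve,m)$ solve \eqref{eq:sys} on $I=[T,T_1]$ or $I=[T,+\infty)$, in one of the two settings
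\begin{enumerate}
\item[\rm(L)] $\kappa=0$ and $|\dot\Gamma|\leq t^{-3/2}$;
\item[\rm(N)] \eqref{eq:NL} holds and $\|\ve\|\leq t^{-1/2}$.
\end{enumerate}
If $I$ is bounded, assume that $\ve(T_1)=\vec g_{T_1,\zeta}$ for some $\zeta$. Otherwise, assume that $\|\ve\|=O(t^{-1/2-\delta})$. Then
\begin{equation}\label{eq:en}
|\ve|_2+|m|_2\leq C_\delta\bigl(T^2|a^-(T)|+[\vec F]_3\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $[\vec F]_3<\infty$. Let $s\in\{1,\frac32,2\}$.

\smallskip
\emph{Control of the exponential directions.}
In both settings, \eqref{eq:mb} and Lemma \ref{le:int} give $|r[\vec Y_k^\pm]|\lesssim t^{-1/2}\|\ve\|+\|\vec F\|$. We integrate \eqref{eq:ap} from $T$ for $a^-$, and from the right end of $I$, where $a^+$ vanishes, for $a^+$. Since the $\mu_k$ are bounded below, we get
\begin{equation}\label{eq:as}
|a|_s\lesssim T^s|a^-(T)|+|\ve|_{s-\frac12}+[\vec F]_s.
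\end{equation}

\emph{Variation of the energy.}
Set
\[
\cH=\int\bigl(\fe(\ve)-2U\bigr),\qquad U=\frac12V\e^2+\kappa\int_0^\e N(\Gamma,v)\,dv.
\]
We have $|\cH|\lesssim\|\ve\|^2$ and $\cH=\int(\fe(\ve)-V\e^2)+O(\kappa\|\ve\|^3)$. Hence, by Lemma \ref{le:co},
\begin{equation}\label{eq:coH}
\|\ve\|^2\lesssim\cH+C|a|^2,\qquad\int_\Omega\fe(\ve)\leq(1+o(1))(\cH+C|a|^2).
\end{equation}
We view $U$ as a function of $(\bW,\e)$. Its derivative $U_\bW$ equals $\frac12f''(\bW)\e^2$ if $\kappa=0$, and $N$ if $\kappa=1$. In both cases, $\|U_\bW\|_{L^{10/7}}\lesssim\|\ve\|^2$.

Differentiating and integrating by parts, we find $\dot\cH=\bh_1+\bh_2+\bh_3$, where
\begin{align*}
\bh_1&=-\frac1t\int\chi_0'\Bigl(\frac{x_1}t\Bigr)\Bigl(\eta^2+(\pun\e)^2+2\frac{x_1}t\eta\pun\e-|\overline\nabla\e|^2+2U\Bigr),\\
\bh_2&=-2\int U_\bW\,(\partial_t+\chi\pun)\bW,\qquad\bh_3=\cH'(\vec F)-\cH'(m\cdot\vec Z),
\end{align*}
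and
\[
\cH'(\vec g)=2\int\bigl(\eta h+\nabla\e\cdot\nabla g+\chi(\eta\pun g+h\pun\e)-(V\e+\kappa N)g\bigr).
\]
Since $\partial_t\ve-(\eta,\Delta\e)\in L^1_{\rm loc}(I;\cE)$, the integrated form of this identity is justified by mollifying in $x$.

\smallskip
\emph{Estimate of $\bh_1$.}
We have $|U|\lesssim\rho^4\e^2+\kappa|\e|^{10/3}$, so $\int_\Omega|U|=o(1)\|\ve\|^2$. On $\Omega$, we have $|x_1/t-\chi|\leq\sigma$. Thus \eqref{eq:sig} gives
\[
\bh_1\geq-\frac{1+\delta/2}t\int_\Omega\fe(\ve)-\frac{o(1)}t\|\ve\|^2.
\]

\emph{Estimate of $\bh_2+\bh_3$.}
Since $(\partial_t+\chi\pun)\bW=\dot\Gamma\cdot Z+\sum_k(\chi-\ell_k)\pun W_k$, estimate \eqref{eq:chi} gives
\[
\bh_2=-2\int U_\bW\,\dot\Gamma\cdot Z+O\bigl(t^{-\frac32}\|\ve\|^2\bigr).
\]
Next, by $(\Delta-\ell_k^2\pun^2+V_k)Z_{k,j}=0$,
\[
\cH'(\vec Z_{k,j})=2\int(\chi-\ell_k)(\eta-\ell_k\pun\e)\pun Z_{k,j}-2\int(V-V_k)Z_{k,j}\e-2\kappa\int NZ_{k,j}.
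\]
The first two terms are $O(t^{-3/2}\|\ve\|)$ by \eqref{eq:chi} and \eqref{eq:V}. Using also \eqref{eq:mb} and $|\cH'(\vec F)|\lesssim\|\vec F\|\|\ve\|$, we obtain
\[
\bh_2+\bh_3=2\int\bigl(\kappa N\,m\cdot Z-U_\bW\,\dot\Gamma\cdot Z\bigr)+O\bigl(t^{-\frac32}\|\ve\|^2+\|\vec F\|\|\ve\|\bigr).
\]
The integral vanishes in setting (N), and it is $O(t^{-3/2}\|\ve\|^2)$ in setting (L).

\smallskip
\emph{Conclusion.}
Let $\theta=(1+\delta)/2\leq\frac34$. By \eqref{eq:coH} and the above estimates,
\[
-\frac d{dt}\bigl(t^{2\theta}\cH\bigr)\leq Ct^{2\theta-1}|a|^2+Ct^{2\theta}\|\vec F\|\|\ve\|.
\]
The quantity $n(t)=\sup_{\tau\in I,\,\tau\geq t}\tau^\theta\|\ve(\tau)\|$ is finite. Integrate the last inequality from any $\tau\geq t$ to the right end of $I$. The boundary term there is zero if $I$ is unbounded, and is $O(T_1^{2\theta}|a(T_1)|^2)$ otherwise, by \eqref{eq:fin}. Using \eqref{eq:coH} and $s>\theta$, we find
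\[
n(t)^2\lesssim t^{2(\theta-s)}|a|_s^2+n(t)\,t^{\theta-s}[\vec F]_{s+1}.
\]
Thus $|\ve|_s\lesssim|a|_s+[\vec F]_{s+1}$, and by \eqref{eq:as},
\[
|\ve|_s\lesssim T^s|a^-(T)|+|\ve|_{s-\frac12}+[\vec F]_{s+1}.
\]
We know that $|\ve|_{1/2}<\infty$. Taking $s=1,\frac32,2$ in turn shows that $|\ve|_2<\infty$. For $s=2$, the term $|\ve|_{3/2}\leq T^{-1/2}|\ve|_2$ is then absorbed. The bound on $m$ follows from \eqref{eq:mb}.
\end{proof}

\subsection{The linear problem}

\begin{proposition}\label{pr:lin}
There is $C_0$ such that the following holds for $T$ large. Assume that $|\Gamma-\Gamma^\infty|\leq t^{-1/2}$ and $|\dot\Gamma|\leq t^{-3/2}$ on $[T,+\infty)$. Let $\xi\in\R^K$ and $[\vec F]_3<\infty$. Then \eqref{eq:sys} with $\kappa=0$ has a unique solution such that $a^-(T)=\xi$ and $|\ve|_2<\infty$. It satisfies
\begin{equation}\label{eq:lin}
|\ve|_2+|m|_2+\|\e\|_X\leq C_0\bigl(T^2|\xi|+[\vec F]_3\bigr).
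\end{equation}
\end{proposition}
\begin{proof}
We use Proposition \ref{pr:en} in setting (L) with $\delta=\frac12$. It gives uniqueness. Together with \eqref{eq:St} and $\|V\e\|_{L^2}\lesssim\|\ve\|$, it also gives \eqref{eq:lin}.

For existence, define $m$ by \eqref{eq:m}. The first line of \eqref{eq:sys} becomes a bounded linear perturbation of the free wave equation, with a source term. Its flow is globally defined, is affine and continuous on $\cE$, and preserves \eqref{eq:or}.

For $n>T$, solve it backwards from $\ve(n)=\vec g_{n,\zeta}$. The map $\zeta\mapsto a^-(T)$ is affine on $\R^K$. Its linear part is injective, by \eqref{eq:en} with $\vec F=0$. Hence some $\zeta$ yields $a^-(T)=\xi$. The corresponding solutions $\ve_n$ satisfy \eqref{eq:en} on $[T,n]$. Along a subsequence, $\ve_n(T)$ converges weakly in $\cE$, and so does $\ve_n(t)$ for each $t$. The limit is the desired solution.
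\end{proof}

\section{Construction of multi-solitons by contraction}\label{S:4}

By \eqref{eq:R}, there is $C_R$ such that $\|R\|_{L^2}\leq C_Rt^{-3}$. Set $M=C_0(C_R+2)$. Let $\cB_T$ be the set of pairs $(\Gamma,v)$ defined on $[T,+\infty)$, with $\Gamma$ of class $C^1$ and $v$ continuous with values in $\dot H^1$, such that
\[
\lim_{t\to+\infty}\Gamma(t)=\Gamma^\infty,\qquad|\dot\Gamma|_2+\|v\|_X\leq M.
\]
For $T$ large, such a $\Gamma$ satisfies the assumptions of Proposition \ref{pr:lin}, since $|\Gamma-\Gamma^\infty|\leq M/t$.

Given $|\xi|\leq T^{-2}$ and $(\Gamma,v)\in\cB_T$, let $(\ve,m)$ be the solution provided by Proposition \ref{pr:lin} for
\[
\vec F=(0,F),\qquad F=R+N(\Gamma,v),
\]
and set
\[
\Psi_{T,\xi}(\Gamma,v)=\Bigl(\Gamma^\infty-\int_t^{+\infty}m,\ \e\Bigr).
\]
At a fixed point, $m=\dot\Gamma$ and $v=\e$. By \eqref{eq:NL}, $\vec\bW+\ve$ is then a solution of \eqref{wave}.

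When two sets of data are compared, the second carries a tilde, and we write $g^\sharp=g-\tilde g$ for any quantity $g$. Each of the two terms is computed with its own $\Gamma$.

\begin{proposition}\label{pr:fix}
There is $T_0$ such that, for $T\geq T_0$ and $|\xi|\leq T^{-2}$, the map $\Psi_{T,\xi}$ has a unique fixed point in $\cB_T$. The associated solution $u_{T,\xi}$ of \eqref{wave} satisfies
\begin{equation}\label{eq:fb}
|\Gamma-\Gamma^\infty|_1+|\ve|_2+\sum_k\bigl|r[\vec Y_k^-]\bigr|_3\lesssim1.
\end{equation}
For two values $\xi,\tilde\xi$, we have
\begin{equation}\label{eq:fl}
|\Gamma^\sharp|_1+|\ve^{\,\sharp}|_2+\sum_k\bigl|r[\vec Y_k^-]^\sharp\bigr|_{\frac72}\lesssim T^2|\xi^\sharp|.
\end{equation}
The constants do not depend on $T$.
\end{proposition}

\begin{proof}
\emph{Stability of $\cB_T$.}
By \eqref{eq:N}, $[\vec F]_3\leq C_R+CM^2/T\leq C_R+1$ for $T$ large. Thus \eqref{eq:lin} gives
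\begin{equation}\label{eq:M}
|\ve|_2+|m|_2+\|\e\|_X\leq M,
\end{equation}
and $\Psi_{T,\xi}$ maps $\cB_T$ to itself. From now on, constants may depend on $M$. By \eqref{eq:r} and Lemma \ref{le:int}, $r[\vec\phi]=O(t^{-3})$ for every test pair.

\smallskip
\emph{Difference of the remainders.}
Consider two sets of data $(\xi,\Gamma,v)$ and $(\tilde\xi,\tilde\Gamma,\tilde v)$, and set
\[
d_1=|\Gamma^\sharp|_1,\qquad d_2=|\dot\Gamma^\sharp|_2+\|v^\sharp\|_X,\qquad D=d_2+T^2|\xi^\sharp|.
\]
Note that $d_1\leq d_2\leq D$. For both choices of $\|\cdot\|_{**}$, estimates \eqref{eq:R} and \eqref{eq:N} give
\begin{equation}\label{eq:Fs}
\|F^\sharp\|_{**}\lesssim t^{-4}d_2+t^{-\frac83-1}d_1\lesssim t^{-\frac72}d_2.
\end{equation}
The pair $(\ve^{\,\sharp},m^\sharp)$ solves the linear system \eqref{eq:sys} along $\Gamma$, with source
\[
(0,F^\sharp+V^\sharp\tilde\e)-\tilde m\cdot\vec Z^\sharp.
\]
Since $\|V^\sharp\|_{L^5}+\|\vec Z^\sharp\|\lesssim t^{-1}d_1$, the norm $[\,\cdot\,]_3$ of this source is $O(d_1+T^{-1/2}d_2)$. Moreover, $\omega(\ve^{\,\sharp},\vec Y_k^-)(T)=\xi_k^\sharp+O(T^{-3}d_1)$. By \eqref{eq:lin}, there is $C_1\geq1$ such that
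\begin{equation}\label{eq:c1}
|\ve^{\,\sharp}|_2+|m^\sharp|_2+\|\e^\sharp\|_X\leq C_1\bigl(d_1+T^{-\frac12}d_2+T^2|\xi^\sharp|\bigr)\lesssim D.
\end{equation}

\emph{Difference of the momenta.}
Let $\vec\phi$ be a test pair. We take the difference of each term of \eqref{eq:r}, with $\kappa=0$ and $\vec F=(0,F)$. By \eqref{eq:M}, \eqref{eq:c1} and Lemma \ref{le:int},
\begin{align*}
\bigl|\omega(\ve,\dot\Gamma\cdot\partial_\Gamma\vec\phi)^\sharp\bigr|&\lesssim t^{-2}\bigl(\|\ve^{\,\sharp}\|+|\dot\Gamma^\sharp|\bigr)+t^{-4}|\Gamma^\sharp|\lesssim Dt^{-4},\\
\Bigl|\int\bigl((V-V_k)\e\phi\bigr)^\sharp\Bigr|&\lesssim t^{-3}\bigl(\|\ve^{\,\sharp}\|+|\Gamma^\sharp|\bigr)\lesssim Dt^{-4},\\
\Bigl|\int(F\phi)^\sharp\Bigr|&\lesssim\|F^\sharp\|_{L^{10/7}}+t^{-3}|\Gamma^\sharp|\lesssim Dt^{-\frac72},\\
\bigl|\bigl(m_{l,i}\,\omega(\vec Z_{l,i},\vec\phi)\bigr)^\sharp\bigr|&\lesssim t^{-2}|m^\sharp|+t^{-4}|\Gamma^\sharp|\lesssim Dt^{-4}\qquad(l\neq k).
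\end{align*}
Therefore,
\begin{equation}\label{eq:rs}
|r[\vec\phi]^\sharp|\lesssim Dt^{-\frac72}.
\end{equation}
The momenta tend to zero as $t\to+\infty$. Integrating their equation in \eqref{eq:ap}, we obtain
\begin{equation}\label{eq:ps}
|p_{k,j}^\sharp|\lesssim Dt^{-\frac52},
\end{equation}
which is better than the bound $Dt^{-2}$ given by \eqref{eq:c1}.

\smallskip
\emph{Difference of the parameters.}
We now transfer this gain to $\int_t^{+\infty}m^\sharp$. Fix $k,j$. The pair $\vec G_{k,j}$ decays too slowly to be used in \eqref{eq:wr}, so we truncate it. For $L\geq1$, and $\vartheta$ as in the proof of Lemma \ref{le:co}, set
\[
\vec G^L=\vartheta(|z_k|/L)\,\vec G_{k,j},\qquad
\vec E^L=\cA_k\vec G^L-\vec Z_{k,j}=-\cA_k\bigl(\vec G_{k,j}-\vec G^L\bigr).
\]
Both are test pairs, with bounds that may depend on $L$. The pair $\vec E^L$ vanishes for $|z_k|\leq L$, and its components are $O(|z_k|^{-3})$ and $O(|z_k|^{-4})$ uniformly in $L$. Hence
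\begin{equation}\label{eq:EL}
\|\vec E^L\|_{L^2\times L^{10/7}}\lesssim L^{-\frac12}.
\end{equation}
By parity, $\omega(\vec Z_{k,i},\vec G^L)=0$ for $i\neq j$. Set $c^L(\lambda_k)=-\omega(\vec Z_{k,j},\vec G^L)$. By Lemma \ref{le:alg}, $c^L(\lambda_k^\infty)$ has a positive limit as $L\to+\infty$. Identity \eqref{eq:wr} reads
\begin{equation}\label{eq:key}
c^L(\lambda_k)\,m_{k,j}=\frac d{dt}\omega(\ve,\vec G^L)+p_{k,j}+\omega(\ve,\vec E^L)-r[\vec G^L].
\end{equation}

We take the difference of the two identities \eqref{eq:key}. By \eqref{eq:M}, \eqref{eq:c1} and \eqref{eq:EL},
\begin{gather*}
\bigl(c^L(\lambda_k)m_{k,j}\bigr)^\sharp=c^L(\lambda_k^\infty)m_{k,j}^\sharp+O_L(Dt^{-3}),\qquad
\omega(\ve,\vec G^L)^\sharp=O_L(Dt^{-2}),\\
\omega(\ve,\vec E^L)^\sharp=O(L^{-\frac12}Dt^{-2})+O_L(Dt^{-3}).
\end{gather*}
We use \eqref{eq:rs} and \eqref{eq:ps} for the two other terms, and we integrate on $[t,+\infty)$. For $L$ large, this gives
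\begin{equation}\label{eq:c2}
t\,\Bigl|\int_t^{+\infty}m^\sharp\Bigr|\leq\bigl(CL^{-\frac12}+C_LT^{-\frac12}\bigr)D,
\end{equation}
with $C$ independent of $L$.

\smallskip
\emph{Conclusion.}
Fix $L$, and then $T_0$, so that for $T\geq T_0$ the right-hand side of \eqref{eq:c2} is at most $D/(16C_1)$, and $C_1T^{-1/2}\leq\frac14$. Equip $\cB_T$ with the complete distance $d=4C_1d_1+d_2$. By \eqref{eq:c1} and \eqref{eq:c2}, the distance between the two images is at most
\[
\tfrac14D+C_1d_1+\tfrac14d_2+C_1T^2|\xi^\sharp|\leq\tfrac12d+2C_1T^2|\xi^\sharp|.
\]
Taking $\tilde\xi=\xi$ shows that $\Psi_{T,\xi}$ is a contraction. For two fixed points, we get $d\leq4C_1T^2|\xi^\sharp|$, and so $D\lesssim T^2|\xi^\sharp|$. Then \eqref{eq:fl} follows from \eqref{eq:c1} and \eqref{eq:rs}. Estimate \eqref{eq:fb} was proved in the first step.
\end{proof}

\section{Classification of multi-solitons}\label{S:5}

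\subsection{Every multi-soliton is a fixed point}

\begin{proposition}\label{pr:pre}
Let $u$ be a multi-soliton. For large $t$, there is a unique $\Gamma(t)$ near $\Gamma^\infty$ such that $\ve=\vec u-\vec\bW$ satisfies \eqref{eq:or}. Moreover, $a^-(t)=O(t^{-3})$, and $u=u_{T,a^-(T)}$ for all large $T$.
\end{proposition}
\begin{proof}
We may assume that $\delta\leq\frac12$. Consider the equations $\int(u(t)-\bW)P_{k,j}=0$ for $\Gamma$. They are $C^1$ in $t$ and have bounded second derivatives in $\Gamma$, uniformly in $t$. By \eqref{eq:gram} and the implicit function theorem, they have a unique solution $\Gamma(t)$ in a fixed neighborhood of $\Gamma^\infty$. This solution is $C^1$, and
\[
|\Gamma-\Gamma^\infty|+\|\ve\|\lesssim t^{-\frac12-\delta}.
\]
Proposition \ref{pr:en} applies in setting (N). By \eqref{eq:R}, it gives $\|\ve\|+|\dot\Gamma|=O(t^{-2})$.

For $t\leq\tau\leq t+1$, let $w(\tau)$ be the norm of $\e$ in $L^{7/3}([t,\tau];L^{14/3})$. By \eqref{eq:St} and \eqref{eq:N}, we have $w\lesssim t^{-2}+w^2$ as long as $w\leq1$. As $w$ is continuous and $w(t)=0$, it follows that $\|\e\|_{\St(t)}=O(t^{-2})$. Next, \eqref{eq:r} and Lemma \ref{le:int} give $r[\vec Y_k^-]=O(t^{-3})$, so that $a^-=O(t^{-3})$ by \eqref{eq:ap}.

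We now regard $(\ve,\dot\Gamma)$ as the solution of the linear problem of Proposition \ref{pr:lin} on $[T,+\infty)$, with $\xi=a^-(T)$ and $\vec F=(0,R+N(\Gamma,\e))$. For $T$ large, $T^2|\xi|\leq1$ and $[\vec F]_3\leq C_R+1$. By \eqref{eq:lin}, $(\Gamma,\e)$ belongs to $\cB_T$. It is therefore the fixed point of $\Psi_{T,\xi}$.
\end{proof}

\subsection{Proof of Theorems \ref{th:1} and \ref{th:2}}
By \eqref{eq:fb}, each $u_{T,\xi}$ satisfies \eqref{eq:rate}. By Proposition \ref{pr:pre}, there is no other multi-soliton. It remains to label these solutions by $\R^K$.

\smallskip
\emph{Reduction to a recurrence in $\R^K$.}
Let $\bmu$ be the diagonal matrix with entries $\mu_k^\infty=\nu/(\gamma_k\lambda_k^\infty)$, and let $q=\max_ke^{-\mu_k^\infty}<1$. For an integer $n\geq T_0$, let $B_n=\{\xi\in\R^K:|\xi|\leq n^{-2}\}$. For $\xi\in B_n$, let $\Phi_n(\xi)$ be the value of $a^-(n+1)$ for the solution $u_{n,\xi}$. By \eqref{eq:ap},
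\[
\dot a_k^-+\mu_k^\infty a_k^-=(\mu_k^\infty-\mu_k)a_k^-+r[\vec Y_k^-].
\]
On $[n,n+1]$, the right-hand side is $O(n^{-3})$ by \eqref{eq:fb}. It is $O(n^{-1})$-Lipschitz in $\xi$ by \eqref{eq:fb} and \eqref{eq:fl}. Therefore,
\begin{equation}\label{eq:Phi}
\Phi_n(\xi)=e^{-\bmu}\xi+g_n(\xi),\qquad|g_n|\lesssim n^{-3},\qquad\operatorname{Lip}(g_n)\lesssim n^{-1}.
\end{equation}
Extend $g_n$ to $\R^K$ by composing it with the nearest point projection onto $B_n$. This preserves both bounds, and extends $\Phi_n$ through \eqref{eq:Phi}.

Fix $n_0$ so large that, for $n\geq n_0$, the map $\Phi_n$ is a bijection of $\R^K$, has Lipschitz constant at most $(1+q)/2$, and sends $B_n$ into $B_{n+1}$. If $\xi\in B_n$, the restriction to $[n+1,+\infty)$ of the fixed point of $\Psi_{n,\xi}$ is a fixed point of $\Psi_{n+1,\Phi_n(\xi)}$. By uniqueness,
\begin{equation}\label{eq:comp}
u_{n,\xi}=u_{n+1,\Phi_n(\xi)}\qquad\text{for }\xi\in B_n.
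\end{equation}

\emph{Definition of $S_\bA$.}
For $\bA\in\R^K$, set $\xi_{n_0}=\bA$ and $\xi_{n+1}=\Phi_n(\xi_n)$. By \eqref{eq:Phi},
\[
|\xi_n|\leq q^{n-n_0}|\bA|+Cn^{-3}.
\]
Thus $\xi_n\in B_n$ for large $n$, uniformly for $\bA$ in a bounded set. We define $S_\bA=u_{n,\xi_n}$ for any such $n$. By \eqref{eq:comp}, this does not depend on $n$. For $t\in[n,n+1]$, estimate \eqref{eq:fl} gives
\[
\|\vec S_\bA(t)-\vec S_{\tilde\bA}(t)\|\lesssim n|\xi_n-\tilde\xi_n|\leq n\Bigl(\frac{1+q}2\Bigr)^{n-n_0}|\bA-\tilde\bA|,
\]
which implies \eqref{eq:lipA}.

\smallskip
\emph{Injectivity.}
Assume that $S_\bA=S_{\tilde\bA}$. The decomposition of Proposition \ref{pr:pre} is unique, so $\xi_n=a^-(n)=\tilde\xi_n$ for large $n$. The maps $\Phi_n$ being injective, $\bA=\tilde\bA$. Theorem \ref{th:1} is proved.

\smallskip
\emph{Surjectivity.}
Let $u$ satisfy \eqref{eq:hy}. By Proposition \ref{pr:pre}, $u=u_{n,\xi}$ for some $n>n_0$ and $\xi\in B_n$. Then $u=S_\bA$ with $\bA=(\Phi_{n-1}\circ\dots\circ\Phi_{n_0})^{-1}(\xi)$. Theorem \ref{th:2} is proved.\qed

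\begin{remark}[The labels of \cite{MM4}]\label{rk:lab}
This remark is not needed for the theorems. The family in \cite[Section 5]{MM4} starts from one multi-soliton $S$ and from functions $\beta_k$ satisfying
\[
\dot\beta_k=\mu_k[S]+O(t^{-2}),\qquad\beta_k=\mu_k^\infty t-\nu_k\log t+O(1),
\]
for some constants $\nu_k$. The solitons are renumbered so that $e^{-\beta_{k+1}}\lesssim e^{-\beta_k}$. Multi-solitons are then chosen successively so that, in $\cE$,
\begin{equation}\label{eq:lab}
\vec S_{A_1,\dots,A_k}-\vec S_{A_1,\dots,A_{k-1}}=e^{-\beta_k}\bigl(c_kA_k\vec Y_k^++o(1)\bigr),\qquad c_k\neq0,
\end{equation}
the empty list corresponding to $S$. Let us check that any such family contains all the multi-solitons.

For a pair of multi-solitons, set $b=(a^-)^\sharp$. We apply \eqref{eq:fl} with $T=t$, and we use $a^-=O(t^{-3})$ and the exponential closeness \eqref{eq:lipA} to $S$. Then \eqref{eq:ap} gives
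\[
\dot b_k=-\dot\beta_kb_k+O\bigl(t^{-\frac32}|b|\bigr).
\]
Thus $b$ solves an integrable linear perturbation of a diagonal system. Each $\beta_k-\beta_l$ is, for large $t$, monotone up to a bounded function. Under these conditions, Levinson's theorem \cite[Theorem 1.3.1]{Ea} gives $b=\sum_l\alpha_le^{-\beta_l}(\mathbf e_l+o(1))$ for some constants $\alpha_l$, where $(\mathbf e_l)$ is the canonical basis of $\R^K$.

Since $|\Gamma^\sharp|\lesssim\|\vec u^{\,\sharp}\|$, Lemma \ref{le:alg} gives $b_l=\omega(\vec u^{\,\sharp},\vec Y_l^-)+o(\|\vec u^{\,\sharp}\|)$. For the pair in \eqref{eq:lab}, this means that $b=e^{-\beta_k}(c_k'A_k\mathbf e_k+o(1))$ with $c_k'\neq0$.

Now let $u$ be a multi-soliton, and suppose that $\alpha_l=0$ for all $l<k$ for the pair $(u,S_{A_1,\dots,A_{k-1}})$. Take $A_k=\alpha_k/c_k'$. For the pair $(u,S_{A_1,\dots,A_k})$, we then have $e^{\beta_k}b_l\to0$ for all $l\leq k$, which forces $\alpha_1=\dots=\alpha_k=0$. After $K$ steps, $b=0$, and $u=S_{A_1,\dots,A_K}$ by Proposition \ref{pr:pre}.
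\end{remark}

\end{document}
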